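\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Polar curves and rational surfaces]{Polar curves and rational surfaces in index-one Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beheshti and Starr confined two kinds of surfaces in a smooth, degree-$n$ hypersurface in $\PP^n$ to countably many subvarieties of codimension $2$: (i) surfaces swept out by a pencil of suitable rational or elliptic curves, and (ii) images of Del Pezzo surfaces. We deduce all of their statements from one determinant, restricted to a polar curve, and the residue theorem.
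\end{abstract}

\maketitle

\section{Introduction}

A smooth, complex hypersurface $X\subset \PP^n$ of degree $n$ is a Fano manifold of index one, and so it is rationally connected \cite{C,KMM}. A long-standing conjecture predicts that the very general such $X$ is not unirational when $n\geq 4$. Since a unirational $X$ is swept out by rational surfaces, Koll\'ar \cite{K} proposed showing that these surfaces are scarce. Beheshti and Starr \cite{BS} proved three theorems in this direction. We give a short, elementary proof of all three.

Assume throughout that $n\geq 5$. Let $F$ be an equation of $X$, and let $k\subset \CC$ be the field generated by its coefficients. Denote by $\Sigma$ the union of all closed subsets of $X$ that have dimension $\leq n-3$ and are defined by equations over $k$. Because $k$ is countable, $\Sigma$ lies in a countable union of closed, codimension-$2$ subvarieties of $X$. So the statements below are those of \cite{BS}, with the exceptional set made explicit. A curve $C\subset\PP^n$ is \emph{$m$-normal} if $H^0(\PP^n,\OO(m))\to H^0(C,\OO_C(m))$ is surjective.

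\begin{thm}\label{thm-1}
Let $\PP^1\times\PP^1\dashrightarrow X$ be a generically finite rational map that takes a general fiber $\{t\}\times\PP^1$ isomorphically onto a smooth, $(n-1)$-normal curve. Then its image lies in $\Sigma$.
\end{thm}

\begin{thm}\label{thm-2}
Let $S$ be a Del Pezzo surface and $f:S\to X$ a generically finite morphism. Then $f(S)$ lies in $\Sigma$.
\end{thm}

The proof has two steps. For a surface $S$ whose image is not in $\Sigma$, Section~\ref{sec-det} writes down a determinant that turns vectors tangent to the affine cone over $X$ into $2$-forms on $S$. A \emph{constant} vector $a\in\CC^{n+1}$ is tangent to the cone along an entire curve in $S$, the polar curve of $a$. So $\omega_S$ has a nonzero section on some curve, and this already proves Theorem~\ref{thm-2}.

In Section~\ref{sec-res}, the residue theorem on the polar curve gives Theorem~\ref{thm-1} and its extension to genus $1$. As in \cite{BS}, a pencil is parametrized by $\PP^1$.

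\begin{thm}\label{thm-3}
Let $S$ be a surface with a pencil of curves, and let $S\dashrightarrow X$ be a generically finite rational map. Assume that it takes the general curve of the pencil isomorphically onto a smooth, $(n-1)$-normal curve that either has genus $0$, or has genus $1$ and lies in no hyperplane. Then its image lies in $\Sigma$.
\end{thm}

The closest earlier work is \cite{BS}. There, Theorems~\ref{thm-1} and~\ref{thm-2} are proved by placing the surface in a desingularized family, producing a section of $\omega_S\otimes\bigwedge^{n-2}f^*T_X$, and excluding it by the Leray spectral sequence or by Kodaira vanishing. Theorem~\ref{thm-3} has a separate proof, through the stack of stable maps, the differential forms of de Jong and Starr \cite{dJS}, and Griffiths' description of $H^1(X,\Omega_X^{n-2})$. Cohomological methods for normal sheaves were carried to other degrees by Beheshti \cite{B} and, for very general hypersurfaces, by Beheshti and Riedl \cite{BR}. The introduction of \cite{BR} also reports Testa's generalization of \cite{BS} to complete intersections.

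Our determinant is the Beheshti--Starr section in coordinates. There are two changes. We construct it from a single surface, so no parameter space is needed. We then test it on polar curves, so no vanishing theorem or higher cohomology is needed, and genus $1$ costs one more paragraph. The tools themselves are old. Derivations of $\CC$ are a familiar substitute for families in the theory of algebraic cycles, cf.~\cite{GG}. The gradient of $F$ has often been used to constrain subvarieties of a hypersurface, recently in \cite{Y}. The residue argument is the classical Cayley--Bacharach property of the fibers of a map from a curve to $\PP^1$, which underlies the gonality bounds in \cite{BCD,BDELU}.

\section{The determinant}\label{sec-det}

Put $V=\CC^{n+1}$. For $a\in V$, let $F_a=\sum a_i\,\partial F/\partial z_i$, a form of degree $n-1$. Let $S$ be a smooth, connected, projective surface, and let $f:S\to X$ be a generically finite morphism. For $p\in S$, set
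$$
T_p=\{a\in V : F_a \text{ vanishes at } f(p)\}.
$$
This is a hyperplane because $X$ is smooth, and it contains the line $f(p)\subset V$ by Euler's identity. These hyperplanes form a vector bundle $T\subset S\times V$ of rank $n$.

\begin{prop}\label{prop-det}
If $f(S)\not\subset\Sigma$, there is a nonzero bundle map $\sigma:T\to\omega_S$ such that $\sigma_p$ vanishes on the line $f(p)$ for every $p\in S$.
\end{prop}

The idea is to differentiate $f$ both along $S$ and with respect to the transcendental numbers in its coefficients. We use the Jacobian criterion in the following form \cite[Theorem 16.14]{E}. Let $K/k$ be a field extension in characteristic $0$, with a chosen transcendence basis. The partial derivatives with respect to this basis extend uniquely to $k$-derivations $\partial$ of $K$. For $x=(x_0,\dots,x_n)\in K^{n+1}$, the $K$-span of the vectors $\partial x$ has dimension $\trdeg_k k(x_0,\dots,x_n)$.

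\begin{proof}
Fix a transcendence basis $B$ of $\CC$ over $k$. By a \emph{chart} we mean an affine open $U\subset S$, an \'etale map $(u,v):U\to\mathbb{A}^2$, and a regular lift $x:U\to V\setminus\{0\}$ of $f$. A chart gives a transcendence basis $\{u,v\}\cup B$ of $K=\CC(S)$ over $k$, and hence derivations $\partial_u$, $\partial_v$ and $\partial_c$, $c\in B$. The first two are the usual coordinate vector fields. The restriction of $\partial_c$ to $\CC$ is the unique derivation $\CC\to\CC$ extending $\partial/\partial c$ on $k(B)$, so it is the same for all charts. In particular $\partial_c$ preserves $\CC[u,v]$. Since derivations extend uniquely along \'etale maps, it also preserves $\OO(U)$.

After reordering coordinates, choose one chart with $x_0=1$. The forms over $k$ that vanish on $f(S)$ cut out a closed subset of $X$ of dimension $\trdeg_k k(x_0,\dots,x_n)$. Since $f(S)\not\subset\Sigma$, this number is at least $n-2$. So the vectors $\partial_ux$, $\partial_vx$, $\partial_cx$ span a $K$-space of dimension at least $n-2$. The first two are independent, because $f$ is generically finite. All of them have zeroth entry $0$, so $x$ is not in their span. Therefore there are $c_1,\dots,c_{n-4}\in B$ for which the $n-1$ columns of
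$$
A=\big(x,\ \partial_ux,\ \partial_vx,\ \partial_{c_1}x,\ \dots,\ \partial_{c_{n-4}}x\big)
$$
are independent over $K$.

Keep these $c_j$ and form $A$ in every chart. The columns of $A(p)$ lie in $T_p$. For the first column this is Euler's identity. For the others, differentiate $F(x)=0$ and recall that the derivations kill the coefficients of $F$. Now define
\begin{equation}\label{eq-det}
\sigma_p(a)=\frac{\det\big(A(p),\,a,\,b\big)}{F_b(x(p))}\;du\wedge dv,
\qquad a\in T_p,\quad b\in V\setminus T_p.
\end{equation}
The numerator and the denominator are linear forms in $b$ that vanish on the hyperplane $T_p$. So the ratio does not depend on $b$, and \eqref{eq-det} is regular over $U$.

Nor does \eqref{eq-det} depend on the chart. Replacing $x$ by $gx$ multiplies the numerator by $g^{n-1}$, by column operations. It does the same to the denominator, since $\deg F_b=n-1$. Changing $(u,v)$ preserves $(\partial_ux\wedge\partial_vx)\otimes(du\wedge dv)$. It alters each $\partial_{c_j}$ by a derivation that kills $\CC$, that is, by a $K$-linear combination of $\partial_u$ and $\partial_v$, and this does not affect the determinant.

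Thus $\sigma$ is defined on all of $S$. Clearly $\sigma_p(x(p))=0$. At a general point $p$ the matrix $A(p)$ has rank $n-1$, and then $\sigma_p(a)\neq0$ for every $a\in T_p$ outside the span of its columns.
\end{proof}

For $a\in V$, let $\Gamma_a\subset S$ be the zero scheme of $f^*F_a$. Unless it is all of $S$, this is the \emph{polar curve} of $a$. The constant vector $a$ is a section of $T|_{\Gamma_a}$. Applying $\sigma$ gives
$$
\sigma(a)\in H^0(\Gamma_a,\omega_S|_{\Gamma_a}).
$$

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Suppose $f(S)\not\subset\Sigma$. Choose $p\in S$ and $a\in T_p$ with $\sigma_p(a)\neq0$. Then $\Gamma_a$ contains an integral curve through $p$, and $\sigma(a)$ is a nonzero section of $\omega_S$ on this curve. This is impossible, since $\omega_S^{-1}$ is ample.
\end{proof}

\begin{rmk}
More generally, $f(S)\subset\Sigma$ whenever $K_S\cdot H<0$, where $H$ is the pullback of a hyperplane. Indeed, suppose $f(S)\not\subset\Sigma$. The zero locus of $\sigma$ in $T$ has dimension at most $n+1=\dim V$. So for general $a$, the section $\sigma(a)$ has finitely many zeros, and $(n-1)K_S\cdot H=K_S\cdot\Gamma_a\geq0$.
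\end{rmk}

\section{The residues}\label{sec-res}

Consider a map as in Theorem~\ref{thm-1} or Theorem~\ref{thm-3}, and suppose that its image is not contained in $\Sigma$. Pass to a smooth, projective model $S$ on which the map and the pencil are morphisms $f:S\to X$ and $t:S\to\PP^1$. Let $\sigma$ be given by Proposition~\ref{prop-det}.

Fix a general fiber $C$ of $t$, and choose the coordinate on $\PP^1$ so that $C=\{t=0\}$. The curve $C$ is smooth and maps birationally, hence isomorphically, onto a smooth, $(n-1)$-normal curve as in the theorems. We identify $C$ with its image. Because $C$ is general, $\sigma|_C\neq0$. So the rule
$$
\sigma_p(a)=\tau_p(a)\wedge dt,\qquad p\in C,
$$
defines a nonzero bundle map $\tau:T|_C\to\omega_C$.

The fiber over $a$ of the projection $\rho:T|_C\to V$ is $Z_a=\Gamma_a\cap C$. The forms $F_a$ have no common zero on $X$. By Bertini's theorem on $S$ and on $C$, there is a dense open $V^\circ\subset V$ such that, for $a\in V^\circ$, the polar curve $\Gamma_a$ is smooth and meets $C$ transversally in $(n-1)\deg C>0$ points. As $T|_C$ is irreducible, $\rho^{-1}(V^\circ)$ is dense in it.

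If a function $h$ on $C$ has at most a simple pole at $p$, and $\xi$ is a $1$-form regular at $p$, then $\Res_p(h\xi)$ depends on $\xi$ only through its value at $p$. This gives meaning to the sum in the next lemma.

\begin{lem}\label{lem-res}
Let $a\in V^\circ$, and let $h$ be a rational function on $C$ whose poles are simple and lie in $Z_a$. Then
$$
\sum_{p\in Z_a}\Res_p\big(h\,\tau_p(a)\big)=0.
$$
\end{lem}

\begin{proof}
The product $hF_a$ is a regular section of $\OO_C(n-1)$. By $(n-1)$-normality, $h=G/F_a$ on $C$ for some form $G$ of degree $n-1$. By adjunction,
$$
\omega_{\Gamma_a}\cong\big(\omega_S\otimes f^*\OO(n-1)\big)|_{\Gamma_a},
$$
so $G\,\sigma(a)$ is a regular $1$-form $\eta$ on $\Gamma_a$.

Trivialize $f^*\OO(n-1)$ near a point $p\in Z_a$. Then $s=F_a$ and $t$ are local coordinates on $S$. Write $\sigma(a)=\varphi\,ds\wedge dt$ along $\Gamma_a$. Then $\eta=G\varphi\,dt$, while $h=G/s$ and $\tau_p(a)=\varphi(p)\,ds$. Hence
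$$
\Res_p\big(h\,\tau_p(a)\big)=G(p)\varphi(p)=\Res_p(\eta/t),
$$
where the first residue is taken on $C$ and the second on $\Gamma_a$. The form $\eta/t$ has no poles outside $Z_a$, so the lemma is the residue theorem on $\Gamma_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Here $C$ has genus $0$. Given $a\in V^\circ$ and $p\in Z_a$, apply Lemma~\ref{lem-res} to a function whose only pole is a simple pole at $p$. This gives $\tau_p(a)=0$. So $\tau$ vanishes on the dense set $\rho^{-1}(V^\circ)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
The preceding proof covers genus $0$. In genus $1$, choose a nowhere vanishing $1$-form $\theta$ on $C$, and write $\tau_p(a)=\ell(p,a)\,\theta$. Then $\ell$ is a nonzero regular function on $T|_C$, linear on each $T_p$. Let $a\in V^\circ$, and let $p\neq q$ be points of $Z_a$. By Riemann--Roch, some function $h$ has polar divisor $p+q$. The residues of $h\theta$ at $p$ and $q$ are nonzero and opposite, so Lemma~\ref{lem-res} gives $\ell(p,a)=\ell(q,a)$. Thus $\ell$ is constant on the general fiber of $\rho$.

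Let $W=\bigcap_{p\in C}T_p$. A vector in $V^\circ$ lies in some of these hyperplanes but not in all, so $W$ has codimension at least $2$ in $V$. Over $V\setminus W$, the proper map $\rho$ has finite fibers, so it is finite. Hence $\lambda=\operatorname{Tr}_\rho(\ell)/\deg\rho$, the average of $\ell$ over the fibers, is regular on $V\setminus W$, and therefore extends to a polynomial on $V$. The equality $\ell(p,a)=\lambda(a)$ holds for general $a$, and so on all of $T|_C$. It shows that $\lambda$ is nonzero and homogeneous of degree $1$. By Proposition~\ref{prop-det}, the linear form $\lambda$ vanishes on the line $f(p)$ for every $p\in C$. So $C$ lies in a hyperplane, contrary to the hypothesis.
\end{proof}

\end{document}
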